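\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\access}{\mathsf{access}}
\newcommand{\setfinger}{\mathsf{setfinger}}
\newcommand{\movefinger}{\mathsf{movefinger}}
\newcommand{\nca}{\mathsf{nca}}
\newcommand{\scale}{\mathrm{scale}}
\newcommand{\slp}{\mathcal{S}}

\title{Simple Finger Search in Grammar-Compressed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A grammar of size $n$ can describe a string of length $N$ exponential in $n$. Finger search asks for access to this string in time that depends on the distance $D$ from a distinguished position, the finger. Bille, Christiansen, Cording, and G{\o}rtz showed that in $O(n)$ space a finger can be placed in $O(\log N)$ time, after which an access takes $O(\log D)$ time. If the finger may also be moved, their accesses and moves take $O(\log D+\log\log N)$ time. Ganardi reduced the additive term to any fixed iterate of the logarithm.

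We give a short proof of the theorem of Bille et al.\ that relies on no earlier data structure. It uses neither grammar balancing, weighted ancestor structures, nor word-level parallelism. The grammar is augmented with skip pointers at a sample of its nodes, and the finger is a list of $O(\log\log N)$ windows. The proof also removes the additive term: in $O(n)$ space, both accesses and moves take $O(\log D)$ worst-case time.
\end{abstract}

\section{Introduction}

In grammar-based compression a string $S$ of length $N$ is stored as a context-free grammar $\slp$ of size $n$ that generates only $S$. The \emph{random access problem} is to report $S[i]$, for a given $i$, from a data structure of size close to $n$. When queries cluster around a position $f$, the \emph{finger}, one would like their cost to depend on $D=|f-i|$ instead of $N$. In \emph{static} finger search the finger is always placed from scratch. In \emph{dynamic} finger search it can also be moved, at a cost that depends on the length of the move.

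Bille, Christiansen, Cording, and G{\o}rtz~\cite{BCCG} posed both problems and solved them in linear space. Their solution, and the later one of Ganardi~\cite{Ganardi}, each rest on a substantial theorem about random access and add further data structures on top of it. In this paper we solve both problems from first principles, with a better bound for the dynamic one.

\subsection{Related Work}

\paragraph{Random Access in Grammar-Compressed Strings}
Bille et al.~\cite{BLRSSW} obtained $O(\log N)$ time in $O(n)$ space using heavy paths and a biased search structure for trees. Ganardi, Je\.z, and Lohrey~\cite{GJL} reached the same bounds by rebuilding the grammar to have height $O(\log N)$. Ganardi~\cite{Ganardi} strengthened this to \emph{contracting} grammars, where every variable on the right-hand side of a rule generates at most half as many characters as the left-hand side. Lower bounds and trade-offs are given in~\cite{VY,DK}. It is open whether $o(\log N)$ time is possible in linear space~\cite{DK}.

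\paragraph{Finger Search}
For finger search in uncompressed dictionaries see the survey~\cite{Brodal}. For grammars, the solution of~\cite{BCCG} combines the random access structure of~\cite{BLRSSW}, a van Emde Boas style decomposition of the grammar, a second decomposition for short distances, and two weighted ancestor structures, one from~\cite{FM} and one built for the purpose. Its dynamic finger is a root-to-leaf path cut into subpaths of three kinds.

Ganardi~\cite{Ganardi} first makes the grammar contracting and then applies constant-time weighted ancestor queries based on~\cite{PT}. For every $t\ge 1$ this gives accesses and moves in $O(\log D+\log^{(t)}N)$ time and $O(tn)$ space, where $\log^{(t)}$ is the $t$-fold logarithm. In particular it gives $O(\log D)$ time in $O(n\log^*N)$ space. We know of no earlier dynamic solution with $O(\log D)$ time and linear space.

\subsection{Our Results}

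We consider the following operations.
\begin{description}
\item[$\quad\access(i)$:] report $S[i]$.
\item[$\quad\setfinger(i)$:] place the finger at $i$, regardless of where it was before.
\item[$\quad\movefinger(i)$:] shift the finger from its current position to $i$.
\end{description}

\begin{theorem}\label{thm:main}
Let $\slp$ be a grammar of size $n$ for a string of length $N$. Write $D=|f-i|$, where $f$ is the position of the finger and $i$ is the argument of the operation. There is a deterministic data structure of size $O(n)$ that supports, in the worst case,
\begin{enumerate}[label=(\roman*)]
\item $\setfinger(i)$ in $O(\log N)$ time and $\access(i)$ in $O(\log D)$ time, and
\item in addition $\movefinger(i)$ in $O(\log D)$ time, with the bounds of (i) unchanged.
\end{enumerate}
\end{theorem}

This implies both parts of the main theorem of~\cite[Theorem~1]{BCCG}, whose second part has $O(\log D+\log\log N)$ for accesses and moves. As in that paper, each further finger costs $O(\log N)$ words. Our preprocessing takes $O(n\log\log N)$ time, which is more than the linear preprocessing time of~\cite{Ganardi}.

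\subsection{Technical Overview}

The proof has two ideas. The first is that a query that may take $O(h)$ time can afford to walk $h$ steps in the grammar before it uses any stored pointer. Pointers for such queries are therefore needed at only a $1/h$ fraction of the nodes. We keep separate pointers for $h=1,2,4,\dots$, and their total size is a geometric series. One search lemma of this kind gives both random access and fast access near the ends of a grammar symbol.

The second idea is to store no path for the finger. We store windows of doubly exponentially growing lengths around it, each with the lowest parse tree node that covers it. All positions of a window are close to the boundary between the two children of that node, so they can be accessed quickly. A move recomputes the short windows at once. The long windows have so much slack that they can be recomputed in the background.

Several ingredients are borrowed. Heavy paths with telescoping search costs are from~\cite{BLRSSW}. The reduction to fringe access and the doubly exponential thresholds are from~\cite{BCCG}. Our left instances adapt the leftmost top paths of that paper, with the threshold now chosen by the query. Lemma~\ref{lem:skip} is a deterministic skip list~\cite{Pugh} on a forest. Sampling a sparse class of depths is folklore, and was recently used for access to LZ-End by Boneh and Gawrychowski~\cite{BG}. Representing a substring by a boundary that it crosses is familiar from block trees~\cite{BlockTrees}, and rebuilding in the background is a standard technique~\cite{Overmars}.

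\section{Preliminaries}

We work on a word RAM in which a word holds a position, a pointer, or a character. All numbers we compute are bounded by a polynomial in $N$. Inside asymptotic bounds, $\log x$ means $\log_2(x+2)$. We assume $N\ge2$.

\paragraph{Grammars and Parse Trees}
As usual, we take $\slp$ to be a straight-line program. This is a rooted directed acyclic graph with $n$ nodes, in which each node is a leaf holding a character or has a left and a right child. We store the length $N_v$ of the string generated by each node $v$. Since $N\le 2^n$, a table of $O(\log N)$ words fits in $O(n)$ space.

Unfolding $\slp$ gives the parse tree. We represent a \emph{tree node} by its grammar node and the first position of $S$ that it covers, and we use the same letter for both nodes. The children of a tree node can be computed in constant time. A \emph{shortcut} along a downward path from a grammar node $x$ to a grammar node $y$ stores $y$ and the number of characters hanging to the left of the path. It can be followed in constant time from any tree node for $x$. Two consecutive shortcuts compose into one.

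All intervals below are nonempty intervals of positions of $S$. A tree node \emph{contains} an interval $I$ if it covers every position in $I$. The lowest such node is denoted $\nca(I)$. Thus $\nca([i,i])$ is the leaf holding $S[i]$.

\paragraph{Scales}
Let $t_j=2^{2^j}$, so that $t_{j+1}=t_j^2$ and $t_j\ge 2^{j+1}$. Let $\scale(x)$ be the least $j\ge0$ with $x\le t_j$, and put $m=\scale(N)$. We have
\[
2^{\scale(x)}=O(\log x).
\]
For $x\le N$ we find $\scale(x)$ within this time by scanning the stored values $t_0,\dots,t_m$.

\section{Fringe Access}\label{sec:fringe}

The goal of this section is the following lemma. It is the only access to the grammar that the finger needs.

\begin{lemma}\label{lem:zoom}
There is a data structure of size $O(n)$ that, given intervals $I\subseteq J$ and the tree node $\nca(J)$, finds $\nca(I)$ in $O(\log|J|)$ time.
\end{lemma}

\subsection{Searching Along a Path}

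We begin with a skip list for forests.

\begin{lemma}\label{lem:skip}
Let $F$ be a rooted forest with $k$ nodes. Suppose we are given a node $x$ and a constant-time test that is passed by $x$ and its $d$ nearest proper ancestors, and by no other ancestor of $x$. With $O(k)$ additional pointers, which depend only on $F$, we can find the highest passing ancestor in $O(\log d)$ time without knowing $d$.
\end{lemma}

\begin{proof}
Take the nodes of even depth or the nodes of odd depth, whichever are fewer. Copy them into a forest $F'$ in which each node points to its grandparent in $F$, and link each copy with its original. Repeat on $F'$ until no nodes remain. The sizes halve, so the total is $O(k)$.

If $x$ is a root or its parent fails the test, return $x$. Otherwise both pass, and one of them is in $F'$. Search $F'$ recursively from that one, obtaining a node $y$. The grandparent of $y$ in $F$ is absent or fails, so the answer is $y$ or its parent, and one test decides which. Each recursive call at least halves $d$.
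\end{proof}

When the parent pointers of $F$ are shortcuts, we store the added pointers as shortcuts too.

A \emph{preference} is a rule that picks one of the two outgoing edges of each internal grammar node. Our preferences are evaluated in constant time from the stored lengths and so take no space. The \emph{path of $v$} follows preferred edges from $v$ to a leaf. If a tree node $v$ contains $I$, then the nodes on its path that contain $I$ form an initial part of the path. We call the last of them the \emph{exit}.

\begin{lemma}\label{lem:exit}
Fix a preference, a set of \emph{marked} grammar nodes, and $j\le m$. We can choose at most $n/2^j$ grammar nodes as \emph{samples}, and store $O(n/2^j)$ words of data for them, to support the following search. Given a tree node $v$ containing an interval $I$, the search takes $O(2^j)$ time and either returns the exit or reports failure. It succeeds whenever the exit is marked and at most $t_j^2$ marked nodes precede it on the path of $v$.
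\end{lemma}

The time bound assumes that, given a grammar node, we can tell in constant time whether it is a sample and find its data. We arrange this in the next subsection.

\begin{proof}
Let $h=2^j$. Classify the grammar nodes by the number of edges on their paths, modulo $h$, and let the samples be a smallest of the $h$ classes. There are at most $n/h$ samples, and along any path exactly every $h$th node is one. The \emph{segment} of a sample consists of the first $h$ nodes of its path, or of all of them if there are fewer. A sample is \emph{active} if its segment has a marked node.

Each sample stores a shortcut to the next active sample on its path, if there is one. With these shortcuts as parent pointers the samples form a forest $F$, to which we apply Lemma~\ref{lem:skip}. The proper ancestors of a sample in $F$ are exactly the active samples that follow it on its path. The search has three steps.
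\begin{enumerate}
\item Walk along the path of $v$ until reaching the exit or a sample $s$. In the first case return the exit.
\item Use Lemma~\ref{lem:skip} to find the highest ancestor $s'$ of $s$ in $F$, possibly $s$ itself, that contains $I$. Report failure if this runs longer than the $O(h)$ time needed for $d\le t_j^2+1$.
\item Walk through the segment of $s'$. Return the exit if it is there, and otherwise report failure.
\end{enumerate}
The exit is recognized in constant time, as a node containing $I$ that is a leaf or whose preferred child does not contain $I$. So the search takes $O(h)$ time and never gives a wrong answer.

Suppose the exit $u$ satisfies the two conditions and is not found in step~1. Then $u$ lies in the segment of an active sample $s^*$, which is $s$ or a proper ancestor of $s$ in $F$. The sample $s^*$ contains $I$. Later samples come after $u$ and do not. Each node strictly between $s$ and $s^*$ in $F$ has in its own segment a marked node that precedes $u$, so $d\le t_j^2+1$. Hence step~2 finds $s'=s^*$, and step~3 finds $u$.
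\end{proof}

\subsection{Data Structure}

For each $j=0,\dots,m$ we build three instances of Lemma~\ref{lem:exit}. All leaves are marked in all of them.
\begin{itemize}
\item The \emph{heavy instance} prefers the longer child, and the left child on a tie. The other child is called \emph{light}. An internal node $x$ is marked if its light child has length at least $N_x/t_j$.
\item The \emph{left instance} prefers the left child if that child has length at least $t_j$, and otherwise the right child. An internal node is marked if it prefers its right child.
\item The \emph{right instance} is the mirror image of the left instance.
\end{itemize}

\paragraph{Space and Preprocessing Time}
The instances take $\sum_j O(n/2^j)=O(n)$ words. To find the data of a sample, each grammar node has an array indexed by the instances, cut off after the largest $j$ for which the node is a sample. An entry points to the node's data in that instance or is empty. These arrays take $O(n)+\sum_j O((j+1)\,n/2^j)=O(n)$ words.

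Each instance is built in $O(n)$ time. Bottom-up passes compute for every node the length of its path, the distance to the first marked node on it, and the shortcut to the next active sample. The total preprocessing time is thus $O(n\log\log N)$.

\subsection{Queries}

The heavy instances give random access within any node, a bound first proved in~\cite{BLRSSW}.

\begin{lemma}\label{lem:heavy}
Given a tree node $v$ containing $I$, we can find $\nca(I)$ in $O(\log N_v)$ time.
\end{lemma}

\begin{proof}
All heavy instances have the same preference, and hence the same exit $u$. Search from $v$ in the heavy instances $j=0,1,2,\dots$ until one returns $u$. If $u$ is a leaf or its light child does not contain $I$, then $u=\nca(I)$. Otherwise begin a new round from the light child of $u$.

Let $w$ be the length of the light child of $u$, with $w=1$ if $u$ is a leaf. We claim that instance $j=\scale(N_v/w)\le m$ succeeds. Since $w\ge N_v/t_j\ge N_u/t_j$, the exit is marked. A marked node $x$ preceding $u$ has $N_x\ge w\ge N_v/t_j$, so its light child has length at least $N_v/t_j^2$. These light children cover disjoint parts of $v$, so there are at most $t_j^2$ of them. This proves the claim.

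The round therefore takes $O(1+2+\dots+2^j)=O(1+\log_2(N_v/w))$ time. The next round, if any, starts at a node of length $w\le N_v/2$. So there are $O(\log N_v)$ rounds, and the logarithms telescope to $O(\log N_v)$.
\end{proof}

The left and right instances give fringe access.

\begin{lemma}\label{lem:fringe}
Given a tree node $v$, an index $j\le m$, and an interval $I$ within the first $t_j$ or the last $t_j$ positions of $v$, we can find $\nca(I)$ in $O(2^j)$ time.
\end{lemma}

\begin{proof}
By symmetry let $I$ be within the first $t_j$ positions of $v$, and search from $v$ in left instance $j$. Let $u$ be the exit. As $u$ starts no earlier than $v$, the interval $I$ is also within the first $t_j$ positions of $u$. If $u$ preferred its left child, that child would contain $I$, contradicting that $u$ is the exit. So $u$ is marked. At each marked node before $u$ the path turns right, which increases the starting position by at least one. Since $u$ starts within the first $t_j$ positions of $v$, there are fewer than $t_j$ such nodes. Hence the search returns $u$.

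If $u$ is a leaf or its left child does not contain $I$, then $u=\nca(I)$. Otherwise apply Lemma~\ref{lem:heavy} to the left child. Its length is less than $t_j$, so this takes $O(2^j)$ time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:zoom}]
Let $v=\nca(J)$. If no child of $v$ contains $I$, then $\nca(I)=v$. Otherwise $v$ is internal, so $J$ includes both the last position of the left child and the first position of the right child. Hence $I$ is within the last $|J|$ positions of the left child or the first $|J|$ positions of the right child. Apply Lemma~\ref{lem:fringe} to that child with $j=\scale(|J|)$.
\end{proof}

\section{Static Finger Search}\label{sec:static}

Write $B(c,r)=[c-r,c+r]\cap[1,N]$.

\paragraph{Data Structure}
Besides the structure of Lemma~\ref{lem:zoom} and the position $f$, we store \emph{windows} $W_0,\dots,W_m$ and the tree nodes $\nca(W_j)$. The last window is always $W_m=[1,N]$, and its node is the root. For $j<m$ the window is $W_j=B(c_j,2t_j^3)$, for a \emph{center} $c_j$ that satisfies the invariant
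\begin{equation}\label{eq:inv}
|f-c_j|\le t_j^3 .
\end{equation}
The slack in~\eqref{eq:inv} is needed only in the next section. For every $j\le m$ we have
\begin{equation}\label{eq:window}
B(f,t_j^3)\subseteq W_j \qquad\text{and}\qquad \log|W_j|=O(2^j).
\end{equation}

To \emph{recenter} window $j<m$, we compute $\nca(B(f,2t_j^3))$ from $\nca(W_{j+1})$ by Lemma~\ref{lem:zoom}, and set $c_j=f$. This requires only that window $j+1$ satisfies~\eqref{eq:window}, because $2t_j^3\le t_j^6=t_{j+1}^3$. It takes $O(2^j)$ time.

\paragraph{Setfinger}
Set $f=i$ and recenter windows $m-1,\dots,0$ in this order. The time is $O(2^m)=O(\log N)$.

\paragraph{Access}
Let $k=\scale(D)$. By~\eqref{eq:window} we have $i\in W_k$, so Lemma~\ref{lem:zoom} finds the leaf $\nca([i,i])$ from $\nca(W_k)$. The time is $O(2^k)=O(\log D)$.

\medskip
This proves Theorem~\ref{thm:main}(i).

\section{Dynamic Finger Search}

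The $\access$ operation depends only on~\eqref{eq:inv}, so it remains to preserve this invariant under moves. A move of length more than $t_j$ can pay for recentering window $j$. We absorb shorter moves by recentering continually in the background.

\paragraph{Data Structure}
Each window $j<m$ has one running \emph{job}. When the job starts, it copies the current $f$, $W_{j+1}$, and $\nca(W_{j+1})$, in constant time. It then carries out the recentering computation on these copies, so later changes to the finger do not affect it. We divide the $O(2^j)$ work of the job into at most $2^j$ \emph{slices} of constant time. When the job finishes, its result replaces window $j$, with the copied finger position as center, and a new job starts.

To \emph{reset} window $j$, we discard its job, recenter the window immediately, and start a new job. The jobs need $\sum_j O(2^j)=O(\log N)$ words of working space in total.

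\paragraph{Setfinger}
We proceed as before, but reset the windows instead of only recentering them. We number the subsequent moves $1,2,\dots$ and regard $\setfinger$ as move $0$.

\paragraph{Movefinger}
Move number $q$, to position $i$, does the following.
\begin{enumerate}
\item Compute $k=\scale(D)$ and set $f=i$.
\item Reset windows $k-1,\dots,0$ in this order.
\item If some $j<m$ satisfies $q\equiv 2^j\pmod{2^{j+1}}$, run one slice of the job of window $j$.
\end{enumerate}
At most one $j$ qualifies in step~3. We keep $q$ modulo $2^m$ and read $j$ from a table with $2^m=O(\log N)$ entries. The move thus takes $O(2^k)=O(\log D)$ time in the worst case.

\begin{lemma}
Every window $j<m$ satisfies~\eqref{eq:inv} at all times, except while it is waiting to be reset by the current operation.
\end{lemma}

\begin{proof}
We use induction over time. Whenever window $j$ is recentered or starts a job, window $j+1$ is not waiting, because resets go in decreasing order and precede step~3. We may therefore assume that every such computation so far had valid input.

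Let $T=2^{2j+1}$. Window $j$ receives a slice once in every $2^{j+1}$ consecutive moves. So a job started in move $q$ has finished or been discarded by the end of move $q+T$. In either case the window is replaced and a new job starts at that moment. Thus a center is at most $T$ moves old when it is installed, and it is replaced within $T$ further moves. It follows that $c_j$ is always a position that the finger held at most $2T$ moves ago.

A move of length more than $t_j$ has $k>j$, so it resets window $j$ and discards its job. Hence, unless the window is waiting, every move made since $c_j$ was copied from $f$ has length at most $t_j$. Using $2^{j+1}\le t_j$, we get
\[
|f-c_j|\le 2T\,t_j=(2^{j+1})^2\,t_j\le t_j^3. \qedhere
\]
\end{proof}

No window is waiting between operations, so $\access$ works as in Section~\ref{sec:static}. The total space is $O(n+\log N)=O(n)$. This proves Theorem~\ref{thm:main}(ii).

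\begin{thebibliography}{99}

\bibitem{BlockTrees}
D.~Belazzougui, M.~C\'aceres, T.~Gagie, P.~Gawrychowski, J.~K\"arkk\"ainen, G.~Navarro, A.~Ord\'o\~nez, S.~J. Puglisi, and Y.~Tabei.
Block trees. \emph{J. Comput. Syst. Sci.}, 117:1--22, 2021.

\bibitem{BCCG}
P.~Bille, A.~R. Christiansen, P.~H. Cording, and I.~L. G{\o}rtz.
Finger search in grammar-compressed strings. \emph{Theory Comput. Syst.}, 62(8):1715--1735, 2018. arXiv:1507.02853.

\bibitem{BLRSSW}
P.~Bille, G.~M. Landau, R.~Raman, K.~Sadakane, S.~R. Satti, and O.~Weimann.
Random access to grammar-compressed strings and trees. \emph{SIAM J. Comput.}, 44(3):513--539, 2015.

\bibitem{BG}
I.~Boneh and P.~Gawrychowski.
Random access to LZ-End: Faster and deterministic. arXiv:2607.14923, 2026.

\bibitem{Brodal}
G.~S. Brodal.
Finger search trees. In \emph{Handbook of Data Structures and Applications}. Chapman and Hall/CRC, 2004.

\bibitem{DK}
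A.~Duyster and T.~Kociumaka.
Random access in grammar-compressed strings: Optimal trade-offs in almost all parameter regimes. In \emph{Proc. ICALP}, 2026. arXiv:2602.10864.

\bibitem{FM}
M.~Farach and S.~Muthukrishnan.
Perfect hashing for strings: Formalization and algorithms. In \emph{Proc. CPM}, 1996.

\bibitem{Ganardi}
M.~Ganardi.
Compression by contracting straight-line programs. In \emph{Proc. ESA}, 2021. arXiv:2107.00446.

\bibitem{GJL}
M.~Ganardi, A.~Je\.z, and M.~Lohrey.
Balancing straight-line programs. \emph{J. ACM}, 68(4):27:1--27:40, 2021.

\bibitem{Overmars}
M.~H. Overmars.
\emph{The Design of Dynamic Data Structures}. LNCS 156, Springer, 1983.

\bibitem{PT}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
Dynamic integer sets with optimal rank, select, and predecessor search. In \emph{Proc. FOCS}, pages 166--175, 2014.

\bibitem{Pugh}
W.~Pugh.
Skip lists: A probabilistic alternative to balanced trees. \emph{Commun. ACM}, 33(6):668--676, 1990.

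\bibitem{VY}
E.~Verbin and W.~Yu.
Data structure lower bounds on random access to grammar-compressed strings. In \emph{Proc. CPM}, 2013.

\end{thebibliography}

\end{document}
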